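# Distributed Synthesis for Unboundedly Many Players

Claude

*Autonomous unpublished manuscript*

## Abstract

Petri games and control games model the synthesis of asynchronous systems whose processes have causal memory. The known decidable classes bound the number of players. Finkbeiner and Olderog showed that unbounded Petri games are undecidable and asked which other restrictions make synthesis possible.

We show that hierarchical communication is such a restriction. The players of a hierarchical Petri game form a tree that changes during the play. Unboundedly many system and environment players can be created, fork without informing their parent, and pass subtrees to each other. Either the depth of the tree is bounded, or players can crash and leave their children to their parent. For system players that cannot withhold a decision, we prove that safety synthesis is decidable and that finite-state strategies suffice. The proof translates strategies into finite algebraic certificates and back. We obtain a decidable class of ordinary unbounded Petri games, finite-state controllers that serve all sizes of a parameterized system, and an exact decidability criterion for architectures with nested replication.

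## 1 Introduction

Synthesis asks for a program that meets a specification in every environment. The problem can be phrased as a game whose winning strategies are the correct programs. In *distributed* synthesis, the system consists of several players, each acting on what it knows locally. With *causal memory* [9], a player knows everything that causally precedes its current position, so players that synchronize pool their histories. The two standard models are control games [10] and Petri games [7]. For a fixed number of players, Beutner, Finkbeiner, and Hecking-Harbusch [3] translated each model into the other.

**Bounded and Unbounded Games.** With a fixed number of players, synthesis is undecidable in general [12, 13]. It is decidable for series-parallel [9], connectedly communicating [21], and decomposable games [11], and for tree and tree-like architectures [10, 24, 20]. It is also decidable for bounded Petri games with one environment player [7] or one system player [6].

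All these results bound the number of players. They do not apply to a server with arbitrarily many clients or to a program that spawns threads, although Petri games can describe both. Finkbeiner and Olderog proved that unbounded Petri games are undecidable and posed the problem of finding decidable restrictions other than boundedness [7]. We are not aware of a decidable class with causal memory in which unboundedly many players make decisions. In other models, parameterized synthesis is undecidable already for token rings [16]. *Verification*, by contrast, is decidable for systems of bounded depth [23, 4, 5].

**Hierarchical Games.** We consider games in which the players form a tree and every synchronization involves a connected part of it. Transitions may create players and rearrange subtrees. Our main result is the following (Theorem 10).

> *For hierarchical Petri games with a safety objective, it is decidable whether the system wins. If it does, a finite-state winning strategy can be computed.*

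As in [3], system players must commit to a decision. This is the standard winning condition when players can crash, and the problem is undecidable without it.

The theorem covers ordinary Petri games with a tree of servers and unboundedly many forking clients. It decides whether *all* instances of a parameterized system can be controlled. It also yields a counterpart of the information fork criterion [8] for architectures with nested replication: parameterized synthesis is decidable exactly if no role is linked to two of its ancestors.

**Certificates.** The algorithms for fixed trees [10, 24] replace a subtree by a finite *plan* of the synchronizations it may offer to its parent. Our starting point is this idea. In our setting, plans are infinite branching objects, and there is no fixed tree to take apart. We use Kruskal's theorem [19] to approximate all plans of a winning strategy in one finite monoid. We then give a finite-state protocol by which a player keeps account of its descendants, although they multiply without its knowledge.

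Well-quasi-orders have been used before for games with perfect information [1] and for broadcast networks without causal memory [22]. Our offers are a form of Hennessy–Milner formulas [14]. Our certificates resemble the resource monoids of concurrent separation logic [17], and the protocol uses an acceleration in the spirit of Karp and Miller [18].

## 2 Examples

As an ordinary Petri game, consider a server that creates one worker for every job it receives. The environment may split a worker into two, any number of times and without involving the server. A worker then chooses a fast or a slow machine and later reports back. Some jobs are urgent. The worker of an urgent job is split exactly once, and the server accepts the next urgent job only after both halves have reported. The system loses if two workers are on the fast machine, or if both halves of an urgent job are on the slow one.

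The game has unboundedly many system and environment players, and the system wins it. Ordinary workers choose the slow machine. The two halves of an urgent job use their common past to choose differently.

This strategy can be explained by *budgets*. Count the workers on the fast machine and the urgent workers on the slow one. An urgent worker receives the budget $(1,1)$ and divides it into $(1,0)$ and $(0,1)$. Ordinary workers receive $(0,0)$. The server ensures that the outstanding budgets never exceed $(1,1)$. We show that every winning strategy can be replaced by one with an explanation of this kind.

As a game with a changing architecture, let every worker be a server for workers of its own, to any depth. A worker may place one of its children, with the whole subtree, under another child. The grandchildren are not informed. When a worker crashes, its children are passed on to its parent. Neither the width nor the depth of the tree is bounded, and the game is hierarchical.

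## 3 Background

### 3.1 Petri Games

A *Petri game* [7] is a finite Petri net with system places, environment places, and a set of bad places. Its tokens are the players. A strategy is a branching process of the net that omits a transition only if a system place in its precondition refuses every copy of it. The standard winning condition requires the strategy to avoid bad places and deadlocks. The latter means that it stops only if the net itself cannot move.

We use the form of games produced in [3, Sec. 6]. A game is in *commitment form* if every system place has an outgoing transition, and each such transition has that place as its only input and only environment places as outputs. A strategy *commits* if it lets every system token take one of these transitions. Throughout, **the system wins if it has a committing strategy that reaches no bad place.**

This agrees with the standard condition if players can crash, by the argument of [3, Sec. 6.3]. Suppose that every environment token can move on its own to a place without outgoing transitions. A committing strategy avoids deadlocks. If a strategy lets some system token refuse all its transitions, let the other system tokens move where they can, and then crash all environment tokens. The result is a deadlock.

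A system token has the same causal past as the transition that produced it, and one commitment per token suffices. We therefore merge each transition with the commitments that follow it. This gives transitions with several *outcomes*. The environment decides which transition fires on which tokens, and the system selects the outcome. An outcome that passes through a bad system place receives a bad token.

### 3.2 Hierarchical Petri Games

To let players tell their own children from those of others, we add channel names to tokens.

**Forests.** There is a finite set of places, some of them bad. A place $p$ has a *level* $\ell_0(p)\in\mathbb N$ and $k\ge0$ *ports* with levels $\ell_1(p),\dots,\ell_k(p)\le\ell_0(p)$. A token $p(x;y_1,\dots,y_k)$ *uses* the channel $x$, of level $\ell_0(p)$, and *owns* the channels $y_i$, of level $\ell_i(p)$.

A *tree at $x$* consists of such a token $b$, its root, and a forest $F_i$ at each $y_i$. We write it as $b(F_1,\dots,F_k)$ and call the $F_i$ its *pools*. A *forest at $x$* is a finite collection of trees at $x$. In a forest at $x$, no channel is owned twice and $x$ is not owned. A channel can have any number of users.

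**Transitions.** There are finitely many transitions. Each consists of a tree $L$, its *precondition*, and a finite nonempty set of forests, its *outcomes*. These are written with variables in place of channels and are all located at the same variable. Their tokens are called *atoms*. Every outcome owns all variables that $L$ owns. Its other owned variables are *fresh*.

**Plays.** The initial marking is one token on a place without ports. A first transition can turn it into any forest.

An *event* is a pair $e=(t,\iota)$. Here $t$ is a transition, and $\iota$ maps the atoms of its precondition injectively to tokens, preserving places and assigning channels to variables consistently. Firing $e$ with outcome $R$ removes these tokens and adds a token $(e,R,a)$ for every atom $a$ of $R$. A fresh variable $z$ denotes the new channel $(e,z)$. All other tokens keep their channels, so the marking remains a forest. In particular, a pool moves with its channel when the channel gets a new owner.

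As a nested term, an event records exactly its causal past. A *strategy* $\sigma$ is a function from events to outcomes. It wins if no marking reachable under $\sigma$ has a token on a bad place.

A strategy is *finite-state* if it is given by a finite table as follows. Every token carries one of finitely many memory values. The transition and the values of the consumed tokens determine the outcome and the values of the new tokens.

Call a place *visible* if it occurs at a non-root atom of some precondition. Call port $i$ of $p$ *recursive* if $\ell_i(p)=\ell_0(p)$.

**Definition 1.** A game of this form is *hierarchical* if every level with a recursive port has a place $\mathit{relay}$, with a single recursive port, such that the following holds.

- **(H1)** For every visible place $q$ of that level, there is a transition with the single outcome shown:
$$\mathit{relay}(x;y),\ q(y;\vec z)\ \longrightarrow\ \mathit{relay}(x;y),\ q(x;\vec z).$$
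- **(H2)** For every place $p\neq\mathit{relay}$ of that level and every recursive port $i$ of $p$, there is a transition with precondition $p(x;\vec y)$ all of whose outcomes contain $\mathit{relay}(x;y_i)$.

By (H2) a player can crash, and by (H1) its children can then be passed to its parent. Without recursive ports, the conditions are empty and the levels bound the depth.

### 3.3 Well-Quasi-Orders

A quasi-order is a *wqo* if every infinite sequence has elements $x_i\le x_j$ with $i<j$. In a wqo, every upward closed set is the upward closure of a finite set, and every strictly decreasing chain of downward closed sets is finite. Finite products of wqos are wqos. So are the finite multisets over a wqo, where $\varphi\le\psi$ if every member of $\varphi$ is below some member of $\psi$ [15].

An ordered tree $f(s_1,\dots,s_m)$ *embeds* into $g(t_1,\dots,t_n)$ if it embeds into some $t_j$, or if $f=g$ and $s_1,\dots,s_m$ embed, in order, into a subsequence of $t_1,\dots,t_n$. Kruskal's theorem [19] states that embedding is a wqo on the finite trees over a finite alphabet.

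## 4 Certificates

A certificate assigns budgets to tokens and states how much outstanding budget each token tolerates in its pools. A *budget monoid* is a finite commutative monoid $(M,+,0)$ with a partial order in which $0$ is least and $+$ is monotone.

Let $\Lambda$ be a finite set of *labels*. Each label $\lambda$ has a place, say with $k$ ports, a *budget* $\beta(\lambda)\in M$, and a downward closed set $A(\lambda)\subseteq M^k$. A *labelling* of a precondition or outcome $K$ gives every atom a label with the same place.

A *remainder* $r$ assigns an element of $M$ to every variable owned by the precondition, and $0$ to the fresh variables. It accounts for the users that do not take part in the transition. The *load* of a variable $y$ in $K$ is $r(y)$ plus the budgets of the atoms of $K$ that use $y$. A labelling is *valid for $r$* if, for every atom with label $\lambda$, the tuple of loads of its owned variables lies in $A(\lambda)$.

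**Definition 2.** These data form a *certificate* if the following holds.

- **(C1)** Some label of the initial place has $A(\lambda)\ne\emptyset$.
- **(C2)** Every label of a bad place has $A(\lambda)=\emptyset$.
- **(C3)** For every transition, remainder $r$, and labelling of the precondition $L$ that is valid for $r$, some outcome has a labelling that is valid for $r$ and whose root budgets sum to at most the budget of the root of $L$.

These conditions can be checked by finite enumeration.

## 5 Translating Strategies to Certificates

We fix a hierarchical game and a winning strategy $\sigma$. The lemmas on offers and plans are proved in Appendix A.

### 5.1 Construction

**Offers.** An *offer* of level $\ell_0(p)$ is a finite term $p(\varphi_0,\varphi_1,\dots,\varphi_k)$. Here $p$ is a visible place with $k$ ports, and $\varphi_i$ is a *test*, that is, a finite multiset of offers, of level $\ell_i(p)$. The offer says that a pool can present a token on $p$ whose own pools pass $\varphi_1,\dots,\varphi_k$, while the rest of the pool passes $\varphi_0$. The *nodes* of an offer are its occurrences of places, and its *size* is their number.

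For tests, let $\varphi\sqsubseteq\psi$ if every member of $\varphi$ is $\sqsubseteq$ some member of $\psi$. For offers $\mu=p(\varphi_0,\dots)$ and $\nu=q(\psi_0,\dots)$, let $\mu\sqsubseteq\nu$ if

1. $p=q$ and $\varphi_i\sqsubseteq\psi_i$ for all $i\ge0$, or
2. $\mu\sqsubseteq\nu'$ for a member $\nu'$ of some $\psi_i$ with $i\ge0$ and $\ell_i(q)=\ell_0(q)$.

**Lemma 3.** *The relation $\sqsubseteq$ is a wqo on offers, and hence on tuples of tests of a fixed length.*

**Contracts.** A *contract* is a downward closed set of offers. We write $\varphi\subseteq D$ if all members of the test $\varphi$ lie in $D$.

To add contracts, we distribute the successive presentations in an offer among several pools. The *spine* of an offer or test consists of the nodes that are reached from the top through arguments with index $0$ only. For a set $C$ of spine nodes, define
$$p(\varphi_0,\vec\varphi)[C]=\begin{cases}\{p(\varphi_0[C],\vec\varphi)\}&\text{if the root is in }C,\\ \varphi_0[C]&\text{otherwise,}\end{cases}$$
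where $\varphi[C]$ is the multiset union of the tests $\mu[C]$ for $\mu\in\varphi$. The *sum* $D_1+\dots+D_n$ contains $\mu$ if the spine of $\mu$ can be partitioned into possibly empty sets $C_1,\dots,C_n$ with $\mu[C_j]\subseteq D_j$ for all $j$.

**Lemma 4.** *Contracts form a commutative monoid with unit $\emptyset$, and $+$ is monotone. The offers of size at most $h$ in a sum depend only on the offers of size at most $h$ in the summands.*

For $h\ge1$, the *rounding* $\lceil D\rceil_h$ contains the offers $\nu$ such that every $\mu\sqsubseteq\nu$ of size at most $h$ lies in $D$. It is the largest contract that agrees with $D$ on offers of size at most $h$. Rounding is monotone and has finitely many values for each $h$. If all offers in $D$ have the same level, so do those in $\lceil D\rceil_h$. By Lemma 3, every contract satisfies $D=\lceil D\rceil_h$ for all large $h$.

**Plans.** A *$\sigma$-forest* is a set of trees at a common channel in a marking reachable under $\sigma$, each taken with all its descendants. A *$\sigma$-tree* is a $\sigma$-forest with one root. Write $F\to F'$ if $F'$ results from firing, according to $\sigma$, an event whose tokens all lie in $F$.

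This relation does not depend on the rest of the marking, because $\sigma$ sees only the event. This is the point at which we use that $\sigma$ is distributed.

The *plan* of $F$ is defined by induction on offers. We put $p(\varphi_0,\dots,\varphi_k)\in\mathit{plan}(F)$ if
$$F\to^*F_0\uplus b(F_1,\dots,F_k)$$
for a token $b$ on $p$ and forests with $\varphi_i\subseteq\mathit{plan}(F_i)$ for all $i\ge0$.

**Lemma 5.**

- *(a) If $F\to^*F'$, then $\mathit{plan}(F')\subseteq\mathit{plan}(F)$.*
- *(b) If $F=F^1\uplus\dots\uplus F^n$, then $\sum_j\mathit{plan}(F^j)\subseteq\mathit{plan}(F)$. In particular, $\mathit{plan}(F^j)\subseteq\mathit{plan}(F)$.*
- *(c) If $F$ is the pool at a recursive port of the root of a $\sigma$-tree $T$, then $\mathit{plan}(F)\subseteq\mathit{plan}(T)$.*
- *(d) Every plan is a contract.*

**Labels.** Our labels are pairs $\lambda=(p,D)$ of a place and a contract of level $\ell_0(p)$. Let $\mathit{Real}(\lambda)$ contain the tuples of tests $(\psi_1,\dots,\psi_k)$ for which there is a $\sigma$-tree $T=b(F_1,\dots,F_k)$ with
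$$b\text{ on }p,\qquad \mathit{plan}(T)\subseteq D,\qquad \psi_i\subseteq\mathit{plan}(F_i)\text{ for all }i.$$
A tuple of contracts $(E_1,\dots,E_k)$ is *admissible* for $\lambda$ if every tuple of tests $\psi_i\subseteq E_i$, with $\psi_i$ of level $\ell_i(p)$, lies in $\mathit{Real}(\lambda)$. For a tree $T$ as above, the plans of its pools are admissible.

By Lemma 5(d), $\mathit{Real}(\lambda)$ is downward closed. By Lemma 3, its complement is the upward closure of finitely many tuples. Thus $\vec E$ is admissible exactly if it contains none of these tuples. Choose $h(\lambda)\ge1$ so large that it bounds the sizes of the offers in these tuples and that $D=\lceil D\rceil_{h(\lambda)}$. Then:

> **(★)** If $\vec E$ is admissible for $\lambda$, and all offers of size at most $h(\lambda)$ in $E_i'$ lie in $E_i$ for each $i$, then $\vec E'$ is admissible for $\lambda$.

The *successors* of $\lambda=(p,D)$ are the labels $(q,\lceil X\rceil_{h(\lambda)})$, where $X$ is a contract of level $\ell_0(q)$ and

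- either $\ell_0(q)<\ell_0(p)$,
- or $\ell_0(q)=\ell_0(p)$ and $X\subseteq D$.

Let $\lambda_0$ consist of the initial place and the set of all offers of its level. Let $\Lambda$ be the closure of $\{\lambda_0\}$ under successors.

**Lemma 6.** *The set $\Lambda$ is finite.*

*Proof.* Every label has finitely many successors. If $\Lambda$ is infinite, König's lemma gives an infinite path of distinct labels. Levels do not increase along the path, so they are eventually constant. From then on the contracts do not increase, because $X\subseteq D$ implies $\lceil X\rceil_{h(\lambda)}\subseteq\lceil D\rceil_{h(\lambda)}=D$. By Lemma 3, they are eventually constant as well. There are finitely many places, so some label repeats, a contradiction. ∎

Let $H$ be the maximum of $h(\lambda)$ over $\Lambda$. Identify two contracts if they contain the same offers of size at most $H$, and order the classes by inclusion of these offers. By Lemma 4, this gives a budget monoid $M$. Let $\beta(p,D)$ be the class of $D$. Let $A(\lambda)$ consist of the classes of the tuples admissible for $\lambda$. By (★), this set is well defined and downward closed.

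### 5.2 Correctness

The initial marking witnesses that the empty tuple lies in $\mathit{Real}(\lambda_0)$, which gives (C1). For a label of a bad place, $\mathit{Real}(\lambda)$ is empty because $\sigma$ wins. Then no tuple is admissible, which gives (C2).

For (C3), fix a precondition $L$, a remainder $r$, and a labelling $a\mapsto\lambda_a=(p_a,D_a)$ of $L$ that is valid for $r$. Represent $r(y)$ by a contract $E_y$. Offers whose level differs from that of $y$ do not affect validity, so we assume that $E_y$ has none. Let $\rho_y$ be the test consisting of the offers of size at most $H$ in $E_y$.

We find a situation under $\sigma$ that resembles this labelling and copy the decision made there.

**Describing the Precondition by Tests.** From the leaves of $L$ upwards, we define a test $\psi_y$ for every owned variable $y$. Write $\vec\psi_a$ for the tuple of tests of the variables owned by $a$. If $a_1,\dots,a_n$ are the atoms that use $y$, put
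$$\chi_n=\rho_y,\qquad \chi_{j-1}=\{p_{a_j}(\chi_j,\vec\psi_{a_j})\},\qquad \psi_y=\chi_0.$$

We claim that $\vec\psi_a\in\mathit{Real}(\lambda_a)$ for every atom $a$. Let $y$ be owned by $a$, and assume the claim for its users $a_1,\dots,a_n$. A tree witnessing the claim for $a_j$ has the offer $p_{a_j}(\emptyset,\vec\psi_{a_j})$ in its plan. Hence this offer lies in $D_{a_j}$. Partitioning the spine of $\psi_y$ into the $n$ new nodes and the spine of $\rho_y$ shows that
$$\psi_y\subseteq D_{a_1}+\dots+D_{a_n}+E_y.$$
The right side represents the load of $y$. The loads are admissible for $\lambda_a$, so the claim follows.

**Replaying the Transition.** Let $\lambda=(p,D)$ be the label of the root of $L$. By the claim, there is a $\sigma$-tree $T$ with root on $p$ and $\mathit{plan}(T)\subseteq D$ whose pools pass the corresponding tests.

Apply the definition of plans along $L$, from the top down. This gives steps $T\to^*T'$ such that $L$ matches at the root of $T'$, and for each owned variable $y$ the forest $G_y$ of trees at $y$ with unmatched roots satisfies
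$$\rho_y\subseteq\mathit{plan}(G_y).$$
Fire this event. Let $R$ be the outcome chosen by $\sigma$, and let $F$ be the resulting forest. For an atom $a$ of $R$, let $T_a$ be the tree in $F$ rooted at its token. For fresh $y$, let $E_y$ and $G_y$ be empty.

**Labelling the Outcome.** We label $R$ from the top down. For an atom $a$, let $\kappa$ be $\lambda$ if $a$ is a root, and the label of its parent otherwise. Give $a$ the label $\lambda'_a$ with its own place and the contract
$$D'_a=\lceil\mathit{plan}(T_a)\rceil_{h(\kappa)}.$$

This label is a successor of $\kappa$ and therefore lies in $\Lambda$. For a root, Lemma 5(a,b) gives $\mathit{plan}(T_a)\subseteq\mathit{plan}(F)\subseteq\mathit{plan}(T)\subseteq D$. For an atom with a parent $a^*$ of the same level, Lemma 5(b,c) gives $\mathit{plan}(T_a)\subseteq\mathit{plan}(T_{a^*})\subseteq D'_{a^*}$. For an atom of lower level than its parent, there is nothing to check.

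Next, consider the sum of the $D'_a$ over the roots of $R$. By Lemma 4, it agrees on offers of size at most $h(\lambda)$ with the sum of their plans. The latter is contained in $\mathit{plan}(F)\subseteq D$. Hence the former is contained in $\lceil D\rceil_{h(\lambda)}=D$, as (C3) requires.

Finally, let $a$ be an atom of $R$, and let $y$ be owned by $a$ and used by $a_1,\dots,a_n$. The load of $y$ is represented by $E_y+\sum_jD'_{a_j}$. By Lemma 4 and $h(\lambda'_a)\le H$, its offers of size at most $h(\lambda'_a)$ lie in
$$\mathit{plan}(G_y)+\sum_j\mathit{plan}(T_{a_j}).$$
By Lemma 5(b), they lie in the plan of the pool of $T_a$ at $y$. Since $\mathit{plan}(T_a)\subseteq D'_a$, the plans of the pools of $T_a$ are admissible for $\lambda'_a$. By (★), so are the loads. The labelling is thus valid for $r$, and we have proved:

**Theorem 7.** *Every hierarchical Petri game that is won by the system has a certificate.*

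## 6 Translating Certificates to Strategies

### 6.1 Construction

We fix a certificate. The owner of a channel has to maintain an upper bound on the budgets of its users. Storing one element of $M$ does not suffice, because $M$ has no subtraction. For example, a user may fork into either $\{a,b\}$ or $\{a,c\}$. When the owner meets $a$, it has to learn whether $b$ or $c$ remains, and from which earlier user it stems. The next lemma, proved in Appendix B, solves this with finite memory.

**Lemma 8.** *Given a budget monoid $M$ and a number $N$, one can compute finite sets of* ledgers *and* tickets*, each with a value in $M$, an empty ledger of value $0$, and three operations.*

- ***Issue*** *returns a ticket of a given value $u$ and raises the value of the ledger from $v$ to $v+u$.*
- ***Split*** *consumes a ticket of value $u$ and returns at most $N$ tickets of given values with sum at most $u$. It does not access the ledger.*
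- ***Redeem*** *consumes a ticket of value $u$ and changes the value of the ledger from $v$ to some $v'$ with $v'+u\le v$.*

*The operations succeed along every sequence that starts with the empty ledger and consumes only tickets produced earlier in the sequence, each at most once.*

Let $N$ bound the number of roots of an outcome. The memory of a token consists of a label $\lambda$, a ticket of value $\beta(\lambda)$ for the channel it uses, and a ledger for each channel it owns. The initial token has the label from (C1). Its ticket is issued by a ledger that is never consulted again.

At an event with precondition $L$, the participants proceed as follows.

1. The ticket of every non-root participant is redeemed at the ledger of its parent, which also participates. Let $r(y)$ be the resulting value of the ledger of $y$.
2. They select the outcome and the labelling that (C3) provides for $r$ and their labels.
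3. Every ledger is passed to the new owner of its channel, and fresh channels get empty ledgers. Every new token that is not a root of the outcome is issued a ticket by its parent. The ticket of the root of $L$ is split among the roots of the outcome.

### 6.2 Correctness

We show by induction on plays that the ledger values of a token with label $\lambda$ form a tuple in $A(\lambda)$. Initially, this is (C1).

Along a play, the operations for any one channel form a sequence as in Lemma 8, so they succeed. After step 1, the load of each variable of $L$ is at most the previous value of its ledger. Since the sets $A(\lambda)$ are downward closed, the labelling of $L$ is valid for $r$. Hence step 2 is possible, and (C3) also permits the split in step 3.

Afterwards, the ledger values of the new tokens equal their loads in the outcome, so the invariant holds for them. No other memory has changed. By (C2), no token is ever on a bad place.

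**Theorem 9.** *A finite-state winning strategy can be computed from any certificate.*

### 6.3 Deciding the Winner

Call a strategy *$n$-safe* if none of its plays of length at most $n$ reaches a bad place. Over all strategies, only finitely many events occur in plays of length at most $n$, and each has finitely many outcomes. So it is decidable whether an $n$-safe strategy exists. If one exists for every $n$, König's lemma gives a winning strategy.

We search in parallel for a certificate and for an $n$ without an $n$-safe strategy. By Theorems 7 and 9, exactly one search succeeds.

**Theorem 10.** *For a hierarchical Petri game, the following are equivalent: the system wins; the game has a certificate; the system has a finite-state winning strategy. It is decidable whether they hold, and if they do, a finite-state winning strategy can be computed.*

### 6.4 Lower Bounds

The algorithm comes without a complexity bound. No primitive recursive bound is possible, already because of the cost of verification. Moreover, neither the crash conditions nor commitment can be dropped.

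**Theorem 11.**

1. *Deciding the winner of a hierarchical Petri game is $\mathbf F_{\varepsilon_0}$-hard, even without recursive ports.*
2. *Without (H1) and (H2), the problem is undecidable.*
3. *If commitment is replaced by deadlock-avoidance and players cannot crash, the problem is undecidable, even for ordinary Petri games in commitment form in which one player takes part in all synchronizations.*

The reductions are given in Appendix C.

## 7 New Decidable Classes

**New Decidable Petri Games.** Consider an ordinary Petri game in commitment form and a finite rooted tree of *servers*. Partition the places into server places $P_s$ and client places $C_s$ for each server $s$, with one initial token in each $P_s$. The game is a *client–server game* if every transition is of one of two kinds.

- It takes one token from some $C_s$ and puts any number of tokens into $C_s$.
- For a nonempty connected set $S$ of servers, it takes one token from and returns one token to each $P_s$ with $s\in S$. Apart from that, it takes and puts any tokens in the sets $C_s$ with $s\in S$.

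The net need not be bounded, and both servers and clients may be system players.

Give each server one channel, whose level is the height of the server. The channel is used by the clients of the server and by its child servers. The result is a hierarchical game without recursive ports. Places determine channels, so it has the same plays as the original game. An event now also orders input tokens that lie on the same place. This does not affect the winner, because a strategy can ignore the order or use a fixed one.

**Corollary 12.** *Client–server Petri games are decidable. If the system wins, a winning strategy is given by a computable finite Petri net.*

The translation of [3] maps safety control games over tree-like architectures to client–server games without clients. The corollary therefore extends the safety case of [24, 20] to unbounded nets.

**Parameterized Systems.** A *generator* is a place $g$ without ports that is not bad and occurs in exactly one precondition, that of a transition
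$$g(x)\longrightarrow g(x),\ S_g$$
with a single outcome, where $S_g$ is a forest at $x$. Generator tokens may occur only in the initial forest and in outcomes of such transitions. An *instance* is obtained by firing finitely many generator events from the initial forest and then deleting the generator tokens. Nested generators describe, for example, all trees of a given depth or all finite trees.

**Corollary 13.** *For a hierarchical game with generators, it is decidable whether the system wins every instance. If so, one computable finite-state table wins them all, and only the initial memory values depend on the instance. If not, a losing instance can be computed.*

*Proof.* Let $\mathcal G$ be the game in which the generators remain active. A strategy that wins $\mathcal G$ wins every instance, since the plays of an instance extend the play that generates it.

Conversely, generator events conflict with no event, and after the initial forest they depend only on generator events. Let $I_n$ be the instance obtained by firing all generator events that occur in plays of length at most $n$. Deleting the generator events from such a play gives a play of $I_n$. Hence a winning strategy for $I_n$ yields an $n$-safe strategy for $\mathcal G$. If $\mathcal G$ is lost, the search in Section 6.3 finds an $n$ for which $I_n$ is lost. Otherwise Theorem 10 provides the table. ∎

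Thus, if each size can be controlled by some strategy of its own, all sizes can be controlled with the same finite memory per process.

**Scalable Architectures.** A *scalable architecture* is a finite rooted tree of *roles* with a set of *links*, each joining a role to one of its proper ancestors. Its $n$-th instance has one process of the root role, and each process has $n$ children of every child role. Two processes are linked if one is an ancestor of the other and their roles are linked.

A *protocol* gives each role finitely many states, including an initial state and bad states. It also gives transitions with outcomes, each involving one process or two linked processes. *Parameterized synthesis* asks whether the system wins all instances for a given protocol.

**Theorem 14.** *Parameterized synthesis is decidable for a scalable architecture if and only if no role is linked to two of its ancestors.*

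The proof is given in Appendix D. Its negative half adapts Gimbert's idea [12] of encoding a grid by two independent counters.

## 8 Conclusion

We have shown that synthesis with causal memory does not need a bound on the number of players. For hierarchical communication, safety is decidable, and finite memory can replace the causal past even when players fork and move without the knowledge of their neighbors. Among scalable architectures, the hierarchical ones are exactly the decidable ones.

Our results concern safety only. They do not extend the $\omega$-regular objectives that are decidable for fixed trees [24, 20], and it remains open whether liveness is decidable for client–server games. The exact complexity of these games is open as well.

## A Offers and Plans

We refer to the two cases in the definition of $\sqsubseteq$ as rules 1 and 2.

**Proof of Lemma 3.** Reflexivity follows by induction from rule 1. For transitivity, let $\mu\sqsubseteq\nu\sqsubseteq\xi$ and use induction on $\xi$.

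- If $\nu\sqsubseteq\xi$ holds by rule 2 through $\xi'$, then $\mu\sqsubseteq\xi'$ by induction, and rule 2 applies.
- If both inequalities hold by rule 1, so does $\mu\sqsubseteq\xi$, by induction.
- Otherwise, $\mu\sqsubseteq\nu'\sqsubseteq\xi'$ for members $\nu'$ and $\xi'$ of corresponding arguments of the same level as $\xi$. Induction and rule 2 apply.

Encode $p(\varphi_0,\dots,\varphi_k)$ as an ordered tree with root $p$ and $k+1$ children labelled $\bullet$. The children of the $i$-th of these encode the members of $\varphi_i$. There are finitely many levels. By Kruskal's theorem, it therefore suffices to show that $\mu\sqsubseteq\nu$ whenever $\mu$ embeds into $\nu=q(\psi_0,\dots)$ and both have the same level. We use induction on $\nu$.

If $\mu$ embeds into a child of the root, it embeds into a member $\nu'$ of some $\psi_i$. Levels do not increase downwards, so $\nu'$ has the same level as $\mu$ and $\nu$. Induction and rule 2 apply.

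Otherwise, the roots have the same place and the same number of children, so the $i$-th child embeds into the $i$-th child. Then every member of the $i$-th argument of $\mu$ embeds into a member of $\psi_i$, which has the same level. Induction and rule 1 apply. ∎

**Proof of Lemma 4.** Commutativity, monotonicity, and the unit law are immediate. The spine of $\mu[C]$ is $C$, its members have disjoint spines, and $\mu[C][C']=\mu[C']$ for $C'\subseteq C$. Hence both bracketings of three summands equal the ternary sum. The members of $\mu[C]$ are no larger than $\mu$, which gives the statement on sizes.

It remains to show that sums are downward closed. Let $\mu\sqsubseteq\nu=q(\psi_0,\vec\psi)$, and let $(C_j)$ partition the spine of $\nu$, with the root in $C_1$, say. By induction on $\nu$, we find a partition $(C'_j)$ of the spine of $\mu$ with $\mu[C'_j]\sqsubseteq\nu[C_j]$ for all $j$. Note that $\psi_0[C_j]\sqsubseteq\nu[C_j]$ for all $j$.

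- If $\mu$ is below a member of $\psi_0$, apply the induction hypothesis to that member.
- If $\mu$ is below a member of $\psi_i$ with $i\ge1$, put the whole spine into $C'_1$. By rule 2, $\mu\sqsubseteq q(\psi_0[C_1],\vec\psi)$.
- If $\mu=q(\varphi_0,\vec\varphi)$ is below $\nu$ by rule 1, put the root into $C'_1$ and apply the induction hypothesis to each member of $\varphi_0$. This gives $\varphi_0[C'_j]\sqsubseteq\psi_0[C_j]$ for all $j$. Rule 1 completes the case $j=1$. ∎

**Proof of Lemma 5.** Part (a) is immediate.

(b) We use induction on an offer $\mu=p(\varphi_0,\vec\varphi)$ in the sum. Let $(C_j)$ be a witnessing partition, with the root in $C_1$, say. Then $F^1\to^*F_0\uplus b(\vec F)$, where $b$ is on $p$, the pools $\vec F$ pass $\vec\varphi$, and $\varphi_0[C_1]\subseteq\mathit{plan}(F_0)$. For $j>1$, we have $\varphi_0[C_j]\subseteq\mathit{plan}(F^j)$. By induction,
$$\varphi_0\subseteq\mathit{plan}(F_0\uplus F^2\uplus\dots\uplus F^n).$$
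The steps from $F^1$ are also steps from $F$, so $\mu\in\mathit{plan}(F)$.

(c) First let the root of $T$ be a relay. We use induction on $\mu=q(\varphi_0,\vec\varphi)\in\mathit{plan}(F)$. Let $F\to^*F_0\uplus b(\vec F)$ witness $\mu$. Perform these steps in $T$, and then fire (H1) on the relay and $b$. The result is $T_0\uplus b'(\vec F)$, where $b'$ is on $q$ and $T_0$ is a relay with pool $F_0$. By induction, $\varphi_0\subseteq\mathit{plan}(T_0)$. Hence $\mu\in\mathit{plan}(T)$.

For any other root, fire (H2). The resulting forest contains a relay tree whose pool includes $F$. Now apply the first case, (a), and (b).

(d) Let $\mu\sqsubseteq\nu\in\mathit{plan}(F)$, with $\nu$ witnessed by $F\to^*F_0\uplus b(F_1,\dots,F_k)$. We use induction on $\nu$. For rule 1, the same steps witness $\mu$. For rule 2, we get $\mu\in\mathit{plan}(F_i)$, where $i=0$ or port $i$ is recursive. By (a), (b), and (c), this plan is contained in $\mathit{plan}(F)$. ∎

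## B Ledgers

We prove Lemma 8. For $u\in M$, let $u^\circ$ be the sum of all $w$ with $u+w=u$. Then $u+u^\circ=u$, and hence $u^\circ\le u$. Moreover, $u+w=u$ holds exactly if $w\le u^\circ$. In particular, $u^\circ$ is idempotent. Sums of idempotents are idempotent. If $e$ is idempotent and $w\le e$, then $e+w=e$.

**Tickets.** Every issue starts a *family*, which is a tree whose nodes have values in $M$. Each ticket is attached to a node, either as its *main* ticket, with the value of the node, or as a *side* ticket. The issued ticket is the main ticket of the root.

Splitting a side ticket gives side tickets of the same node. When the main ticket of a node of value $u$ is split into values $u_1,\dots,u_j$, there are two cases.

- If all $u_i<u$, the node gets children with these values, and the new tickets are their main tickets.
- Otherwise some $u_i$ equals $u$. This ticket becomes the main ticket of the same node, and the others become side tickets. Their values $w$ satisfy $u+w=u$.

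Thus, side tickets at a node of value $u$ have value at most $u^\circ$. Values strictly decrease along branches, so families have depth less than $|M|$ and degree at most $N$.

A ticket stores its value, its kind, and an identifier in $\{1,\dots,|M|\}$ for its family. It also stores the path to its node and the values of all children of the nodes strictly above its node. This information is finite and can be updated without the ledger.

**Ledgers.** A ledger consists of an idempotent $e$, the *reserve*, and a *known tree* for each *active* identifier. A known tree is a top part of a family in which inner nodes have all their children. Each of its leaves is *open* or *spent*. The value of the ledger is $e$ plus the values of all open leaves. The empty ledger has reserve $0$ and no active identifiers.

A node of value $u$ always enters a known tree as an open leaf. At that moment we add $u^\circ$ to the reserve. This addition does not change the value, since $u+u^\circ=u$.

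After each issue or redemption, we *clean* the ledger. If its value is $v$, we replace the reserve by $v^\circ$ and deactivate every identifier whose open leaves all have value at most $v^\circ$. Since $v+e=v$, we have $e\le v^\circ$. So the reserve never decreases, and cleaning preserves the value.

After cleaning, choose from each active tree an open leaf whose value is not at most $v^\circ$. The partial sums of these values strictly increase, starting from $0$. Indeed, $s+u=s$ for a partial sum $s$ and the next value $u$ would give $v+u=v$, because $s$ is a summand of $v$. Hence fewer than $|M|$ identifiers are active. An issue can therefore take an inactive identifier and enter the root of the new family.

**Reusing Identifiers.** Every unconsumed ticket of a deactivated family has value at most the reserve. To see this, consider the moment of deactivation. A ticket at or below an open leaf has value at most that of the leaf, which is at most the reserve. Every other ticket sits at an inner or spent node of the known tree. The main ticket of such a node is gone, so this is a side ticket. Its value was covered by the reserve when the node became known.

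Later splits do not increase values, and the reserve does not decrease. Consequently, a ticket whose value is not at most the reserve belongs to the family that is currently active under its identifier.

**Redeeming.** Let the ticket have value $u$. If $u\le e$, leave the ledger unchanged. Then $v+u=v$.

Otherwise, follow the path of the ticket in its known tree. A leaf strictly above the ticket's node is open, since its main ticket was split rather than redeemed. Expand it using the children stored in the ticket. This does not increase the value. Repeat until the ticket's node is known.

If the ticket is a side ticket, its value is now at most the reserve. If it is a main ticket, its node is an open leaf of value $u$, and we mark it as spent. In both cases, the new value satisfies $v'+u\le v$. ∎

## C Lower Bounds

We prove the three parts of Theorem 11.

**(1)** A nested counter system rewrites state-labelled trees of bounded height. A rule relabels a path starting at the root and may extend the path or cut off the subtree at one of its nodes. Coverability asks whether some reachable tree can be pruned to a given tree. This problem is $\mathbf F_{\varepsilon_0}$-complete [4, Theorem 2].

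Represent each node by a token with one port, whose place records its state and depth. Each rule becomes a transition with one outcome. To cut off a subtree, move the matched tokens in it to places that occur in no precondition. All preconditions start at the root, so the subtree is never used again. The target tree becomes the precondition of a transition that produces a bad token. The system wins exactly if the target cannot be covered.

**(2)** A root token with two ports simulates a two-counter machine. Counter value $n$ is a chain of $n$ tokens followed by an end marker. An increment inserts a token below the root using a fresh channel. A decrement removes the first token, takes over its channel, and leaves the old channel to an inert token. A zero test matches the end marker directly below the root. The halting state is bad.

**(3)** One player simulates a two-counter machine, and the counters are two environment places. At a zero test, the player is on a system place and claims either "zero" or "nonzero". After "zero", the environment may continue, or it may consume a token from the counter and move the player to a bad place. After "nonzero", the only transition consumes a token from the counter. The halting state is bad.

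An additional token lies on a system place whose only transition leads to a bad place. It must refuse this transition, so every marking in which the simulating player stops is a deadlock. The player must therefore always make a claim, and the claim must be true. It knows the whole simulation from its causal past. Hence the system wins exactly if the machine does not halt. ∎

## D Scalable Architectures

We prove Theorem 14.

**Decidability.** Suppose that each role is linked to at most one ancestor. Then the links of the $n$-th instance form a forest, each component of which is rooted at a process whose role has no upward link. A process has between $n$ and $n^d$ neighbors of each role linked to it from below, where $d$ is the height of the role tree.

The components are independent games, and removing subtrees preserves a win. So all instances are won exactly if all finite trees of the corresponding shapes are won. For each root role of a component, these trees are the instances of a hierarchical game with one generator per linked role and no recursive ports. Corollary 13 applies.

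**Undecidability.** Suppose that role $c$ is linked to ancestors $a$ and $b$, with $a$ above $b$. Given finitely many tiles with horizontal and vertical compatibility relations, it is undecidable whether they tile $\mathbb N\times\mathbb N$ [2]. We reduce from this problem.

In a setup phase, a process $P$ of role $a$ selects a descendant of role $c$. This descendant activates its ancestor $Q$ of role $b$, which selects three more descendants of role $c$. The four selected processes are linked to both $P$ and $Q$. We call them the *messengers* $p_0,p_1,q_0,q_1$ and record these names in their states. All other processes below $P$ stay idle. Different processes of role $a$ run disjoint copies of the protocol. In instances with $n\ge4$, the setup can be completed.

The protocol continues as follows.

1. Step $x=0,1,2,\dots$ of $P$ is a synchronization with $p_{x\bmod2}$. Step $y$ of $Q$ is a synchronization with $q_{y\bmod2}$.
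2. After at least one step, $P$ may *stop* by synchronizing with a messenger $q_j$ that has taken part in a step. The outcome is a tile. Neither participant takes further steps.
3. Symmetrically, $Q$ may stop with a messenger $p_j$ and choose a tile. This messenger carries the tile and the parities of both step counts to $P$, which performs a comparison after it has stopped.

Let $x$ and $y$ be the last steps of $P$ and $Q$. Let $x'$ be the last step of the messenger used by $Q$ to stop, and let $y'$ be that of the messenger used by $P$. Messengers alternate, so $x-x'$ and $y-y'$ lie in $\{0,1\}$. Both differences can be read off the parities. All four combinations occur for all $x',y'\ge0$.

Fix one setup. Apart from the setup, the causal past of the stop of $P$ consists of the steps of $P$ up to $x$ and those of $Q$ up to $y'$. Its tile is therefore a function $f(x,y')$. Likewise, the tile of $Q$ is a function $g(x',y)$. The comparison leads to a bad state if one of the following requirements fails.

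- If $x=x'$ and $y=y'$, the two tiles are equal.
- If $x=x'+1$ and $y=y'$, the tile $g(x',y)$ fits to the left of $f(x,y)$.
- If $x=x'$ and $y=y'+1$, the tile $f(x,y')$ fits below $g(x,y)$.

If the system wins an instance with $n\ge4$, then $f=g$ is a tiling. Conversely, given a tiling, both processes choose the tile at the position recorded in their causal past. This wins every instance. ∎
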